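\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Comparing Controlled Experiments: Which Tests Suffice?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Renou and Venel rank controlled experiments in discounted problems by a continuum of tests, and ask whether fewer tests, such as the deterministic ones, would do. We determine exactly which restrictions on the control lotteries preserve the ranking: only the dense ones. Deciding the ranking is complete for the universal theory of the reals, already with two states, two periods and two controls. Deterministic tests do suffice when only the arrival time of news is controlled.
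\end{abstract}

\section{Introduction}

A firm is offered two technologies for learning about its market. With either one, what it learns depends on what it does. How many scenarios must it examine to be sure that the first technology is better, whatever its objective?\medskip

\citet[henceforth RV]{RV} provide the framework for this question. Decisions affect signals through \emph{controls}. A decision problem specifies payoffs and a \emph{control map}, which attaches lotteries over controls to each action. Their Theorem 4 says that an experiment $f$ is more valuable than an experiment $g$ exactly when a garbling condition holds for every \emph{test kernel}. There is a continuum of such kernels. RV leave open whether a smaller class, for instance the deterministic kernels, is enough. They also propose restricting the control maps, for instance to monotone ones.\medskip

Our main result is the sharp form of their theorem. The test kernels with values in a set $D$ characterize the order if, and only if, $D$ is dense. This holds for every horizon, finite or infinite, all control sets and all positive discount weights. With a finite horizon, the worst payoff loss that the restricted tests overlook is, up to constant factors, the covering radius of $D$. We also find which classes of control maps induce the full order. Deterministic maps do not, and monotone maps do so only when monotonicity is no restriction.\medskip

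We then describe how a comparison can fail. The control lotteries at which $g$ outperforms $f$ can form any open semialgebraic set, and deciding the order is complete for the universal theory of the reals. Without controls and with a finite horizon, one linear program decides the order. With a single binary control, no such criterion exists unless $\mathrm{P}=\mathrm{NP}$. Finally, we solve the case in which the controls affect only the date at which one piece of news arrives. There, deterministic kernels suffice at every finite horizon, and a recursion decides the comparison. For two periods, this corrects Proposition 1 of RV.\medskip

The other closely related papers, \citet{Green} and \citet{WW}, take the flow of information as given. Section \ref{sec:lit} discusses them and the origins of our methods. One qualification applies throughout: our counterexamples are built for the purpose. They rule out general shortcuts, not simple criteria for special families of experiments.

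\section{An Introductory Example}\label{sec:ex}

There are two equally weighted periods and two equally likely states. The first-period control selects one of three channels. Channel 3 is safe: it reveals the state in period 2 with probability $1/2$. Channels 1 and 2 are risky: each reveals the state if it works, and nothing otherwise. In period 1, the decision-maker sees a fair coin, independent of the state, which tells him which risky channels work:
\begin{center}
\begin{tabular}{|c|c|c|}\hline
 & heads & tails\\ \hline
$f$ & only channel 1 & only channel 2\\ \hline
$g$ & both & neither\\ \hline
\end{tabular}
\end{center}

Suppose each action selects a channel deterministically. Let $b_i$ be the best first-period payoff among the actions selecting channel $i$ ($-\infty$ if there is none), and let $I\ge0$ be the value of learning the state. Up to a common increasing affine transformation, the values of the experiments are
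\begin{align*}
f:&\quad \max(b_1+I,\;b_2,\;b_3+I/2)+\max(b_1,\;b_2+I,\;b_3+I/2),\\
g:&\quad \max(b_1+I,\;b_2+I,\;b_3+I/2)+\max(b_1,\;b_2,\;b_3+I/2).
\end{align*}
By symmetry, assume $b_1\ge b_2$. The first terms then agree, and the second is weakly larger for $f$. So $f$ is weakly better in every deterministic problem.\medskip

Now suppose the decision-maker guesses the state and, separately, chooses between the safe channel and a fair lottery over the risky ones. He learns the state with probability $3/4$ under $g$, and with probability $1/2$ under $f$. Deterministic problems therefore miss a reversal. We will see that any open set of lotteries can be the only place where a reversal shows.

\section{Formulation of the Problem}

\subsection{The Problem}

We use the model of RV, Section 4.3. There are $T$ periods, $2\le T\le\infty$. The sets of states, signals, controls and actions are finite. The discount weights $\delta_t$ sum to one and, except in Section \ref{sec:zero}, are positive. The set of controls at period $t<T$ is $K_t$, and some $K_t$ has at least two elements. We fix $T$, $\delta$ and the control sets, and let states and signals vary. A control history $c=k^{t-1}$ has length $|c|=t-1$, and $ck$ is its extension by $k$.\medskip

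\textbf{Experiments.} An experiment $f$ consists of kernels $f_t(x_t|x^{t-1},k^{t-1},\theta)$. It is \emph{uncontrolled} if these do not depend on the controls. Let $H_f$ be the set of histories $h=(x^t,k^{t-1})$. We write $t(h)$ for the period of $h$, $c(h)$ for its control history, and $f(h|\theta)$ for the product of the signal probabilities along $h$.\medskip

\textbf{Rules.} A \emph{rule} $\pi$ specifies a lottery $\pi(\cdot|c)\in\Delta(K_{|c|+1})$ for each $c$ with $|c|+1<T$. The set $\Pi$ of rules carries the product topology. For integers $1\le N<T$, put
\[
\|\pi-\pi'\|_N=\max_{|c|<N,\,k}|\pi(k|c)-\pi'(k|c)|.
\]

\textbf{Decision problems.} A problem consists of actions $A$, payoffs $u:A\times\Theta\to\mathbb R$ and a control map $\kappa:A\to\Pi$. At each period, the decision-maker sees the signal, picks an action $a$, and sees a control drawn from $\kappa_a(\cdot|c)$. Let $V_f$ be the maximal expectation of $\sum_t\delta_tu(a_t,\theta)$ under the uniform prior. We say that $g$ \emph{beats} $f$ in the problem if $V_g>V_f$, and that $f$ is \emph{more valuable} than $g$ if $g$ beats $f$ in no problem. By the usual separation argument, this agrees with the state-by-state definition of RV.

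\subsection{Test Kernels: A Brief Review}

A \emph{test kernel} is a map $\xi:H_g\to\Pi$, that is, a control map whose actions are the histories of $g$. Let $\mathbb P_{\theta,g,\xi}(a)$ be the probability of reaching $a\in H_g$ when the decision-maker always reports his history. For $\gamma:H_f\to\Delta(H_g)$, let $\mathbb P_{\theta,f,\xi\circ\gamma}(h)$ be the probability of reaching $h\in H_f$ when he plays $\gamma$. We say that $f$ \emph{passes} $\xi$ if some $\gamma$ satisfies
\[
\delta_{t(a)}\mathbb P_{\theta,g,\xi}(a)=\sum_{h\in H_f}\delta_{t(h)}\mathbb P_{\theta,f,\xi\circ\gamma}(h)\,\gamma(a|h)\qquad\text{for all }a\in H_g,\ \theta\in\Theta.
\]

\begin{theorem}[RV, Theorem 4]\label{th:RV}
The experiment $f$ is more valuable than $g$ if, and only if, it passes every test kernel.
\end{theorem}

The garbling enters this condition twice, and RV suggest checking it by a fixed-point computation. In sequence form \citep{vS}, each test is linear. A \emph{plan} is an array $r(h,a)\ge0$ such that
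\begin{equation}\label{eq:plan}
\sum_ar(h,a)=1\ \text{ if }t(h)=1,\qquad
\sum_ar((h,k,x),a)=\sum_ar(h,a)\,\xi_a(k|c(h)).
\end{equation}
Here we omit the histories of $f$ that are impossible in every state. Under any strategy, the probability of $(h,a)$ in state $\theta$ is $f(h|\theta)r(h,a)$ for some plan $r$. Conversely, a plan is generated by $\gamma(\cdot|h)\propto r(h,\cdot)$. Hence $f$ passes $\xi$ if, and only if, some plan satisfies
\begin{equation}\label{eq:match}
\sum_h\delta_{t(h)}f(h|\theta)\,r(h,a)=\delta_{t(a)}\mathbb P_{\theta,g,\xi}(a)\qquad\text{for all }a,\theta.
\end{equation}
The whole difficulty thus lies in the quantifier over $\xi$.

\section{Comparison of Controlled Experiments}

\subsection{Which Tests Suffice}

Let $D\subseteq\Pi$ be nonempty. A \emph{$D$-test} is a test kernel with values in $D$. When $T$ is finite, the covering radius of $D$ is
\[
\rho(D)=\max_{\pi\in\Pi}\inf_{\pi'\in D}\|\pi-\pi'\|_{T-1}.
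\]
Let $\operatorname{err}(D)$ be the supremum of $V_g-V_f$ over all pairs such that $f$ passes every $D$-test, and over all problems with payoffs in $[0,1]$.

\begin{theorem}\label{th:main}
The following statements are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item For all $f$ and $g$, the experiment $f$ is more valuable than $g$ if, and only if, it passes every $D$-test.
\item The same holds for all two-state experiments $f$ and $g$ with $g$ uncontrolled.
\item The set $D$ is dense in $\Pi$.
\end{enumerate}
Moreover, if $T$ is finite, there is $b>0$, depending only on $\delta$ and the control sets, such that
\[
b\,\rho(D)\le\operatorname{err}(D)\le (T-1)\max_t|K_t|\;\rho(D)\qquad\text{for all }D.
\]
\end{theorem}

Theorem \ref{th:RV} is the case $D=\Pi$. Rational kernels suffice. Deterministic kernels do not, even with a single binary control. With a finite horizon, kernels whose probabilities are multiples of $1/n$ leave an error of order exactly $1/n$. The substance of the theorem is the necessity of density, which comes from the next result.

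\begin{proposition}\label{prop:key}
Fix integers $n\ge1$ and $1\le N<T$. There are an uncontrolled two-state experiment $g$ and a constant $b>0$ with the following property. For all rules $\pi^1,\dots,\pi^n$ and all $\varepsilon\in(0,1]$, there is an experiment $f$ such that:
\begin{enumerate}[label=(\roman*)]
\item $V_g-V_f\ge b\varepsilon$ in some problem with payoffs in $[0,1]$;
\item every problem in which $g$ beats $f$ has, for each $i$, an action $a$ with $\|\kappa_a-\pi^i\|_N<\varepsilon$.
\end{enumerate}
\end{proposition}

The idea is to build $f$ from $g$ by adding many small improvements. Some move the belief close to a point where two actions tie, and make future information depend slightly on the control. These are worthless only if the difference between the lotteries of the two actions offsets the difference between their payoffs. Enough such equations determine the lotteries. We then degrade $f$ a little, so that $g$ wins only where all the improvements are nearly worthless. Since $g$ does not depend on the rules $\pi^i$, even a finite family of tests tailored to $g$ cannot suffice.\medskip

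We turn to restrictions on control maps. A class $\mathcal C$ of control maps is \emph{complete} for $(f,g)$ if either $f$ is more valuable than $g$, or $g$ beats $f$ in a problem with control map in $\mathcal C$.

\begin{theorem}\label{th:class}
For any class $\mathcal C$ of control maps, the following statements are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item The class $\mathcal C$ is complete for all pairs $(f,g)$.
\item It is complete for all two-state pairs with $g$ uncontrolled.
\item For every finite family of nonempty open subsets of $\Pi$, some $\kappa\in\mathcal C$ has a range that meets each of them.
\end{enumerate}
\end{theorem}

For example, suppose that actions and controls are linearly ordered, and that higher actions give stochastically higher controls after every history. The range of such a map is a chain. If $\Pi$ has dimension at least two, it contains two open sets of mutually incomparable rules, so (3) fails. Monotone control maps then define a strictly weaker order. In dimension one, every control map is monotone after relabelling the actions.

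\subsection{How Comparisons Fail}

Consider two states, two periods and $K_1=\{0,1\}$, so that a rule is the probability of control 1. Given $f$, $g$ and beliefs $p_1,\dots,p_n$, the \emph{failure set} is the set of all vectors $(\kappa_{a_1},\dots,\kappa_{a_n})\in[0,1]^n$, where $g$ beats $f$ in $(A,u,\kappa)$ and $a_i$ maximizes the one-period payoff at $p_i$.

\begin{theorem}\label{th:univ}
A subset of $[0,1]^n$ is a failure set if, and only if, it is semialgebraic and relatively open. The experiment $g$ can always be taken uncontrolled.
\end{theorem}

The construction is efficient, which determines the complexity of the order. Recall that $\exists\mathbb R$ is the class of decision problems that reduce in polynomial time to deciding existential sentences about real polynomial inequalities. It contains NP. The class of complements is $\forall\mathbb R$.

\begin{theorem}\label{th:complex}
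Let the horizon be finite, and let $\delta$, $f$ and $g$ be given by tables of rational numbers. Deciding whether $f$ is more valuable than $g$ is $\forall\mathbb R$-complete. It remains so with two states, two periods, two controls, $g$ uncontrolled, and any fixed positive rational $\delta$.
\end{theorem}

So, unless $\mathrm P=\mathrm{NP}$, no linear system computable in polynomial time characterizes the order. The construction also has an unconditional consequence. Apply Lemma \ref{lem:quad} of the appendix to the inequalities $0<y_1<1/2$ and $0<y_{i+1}<y_i^2$ for $i<n$. This gives experiments of size polynomial in $n$ such that $f$ fails some test, while by Lemma \ref{lem:tests} every test it fails has a positive entry below $2^{-2^{n-1}}$.

\subsection{An Application: The Arrival Time of News}

Let $T$ be finite, and fix a static experiment whose distribution is not the same in all states. The \emph{news} is a single draw from it. Given the controls, the date at which the news arrives, if it ever does, is independent of the state and of the draw. There are no other signals. Let $F(c)$ and $G(c)$ be the probabilities, under $f$ and $g$, that the news has not arrived by period $t=|c|+1$ inclusive, when the controls are $c$.

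For $\lambda\in[0,1]$, define $W(c)$ and $\Psi_c(\lambda)$ backwards. If $t=T$, let $W(c)=\delta_TF(c)$ and $\Psi_c(\lambda)=\delta_T(\lambda F(c)-G(c))$. If $t<T$, let
\begin{align*}
W(c)&=\delta_tF(c)+\max_kW(ck),\\
\Psi_c(\lambda)&=\delta_t(\lambda F(c)-G(c))+\max\Big\{\max_k\Psi_{ck}(\lambda),\ \max_{k\ne j}\big[\Psi_{ck}(\lambda')+(\lambda-\lambda')W(cj)\big]\Big\},
\end{align*}
where $\lambda'=\min\{\lambda,G(c)/F(c)\}$. A ratio with zero denominator is read as $+\infty$.

\begin{theorem}\label{th:arrival}
For these experiments, the following statements are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item The experiment $f$ is more valuable than $g$.
\item It passes every deterministic test kernel.
\item $\Psi_\emptyset(1)\le0$.
\end{enumerate}
\end{theorem}

At most $T$ values of $\lambda$ arise at each $c$, so (3) can be checked in polynomial time. For $T=2$, let $\alpha_1$ be the probability under $f$ that the news arrives in period 1, and $\alpha_2^k$ the probability that it arrives in period 2 when the control is $k$. Define $\beta_1$ and $\beta_2^k$ likewise for $g$. Substitution gives the following.

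\begin{corollary}
Let $T=2$ and $\chi=\min\{1,(1-\beta_1)/(1-\alpha_1)\}$. Then $f$ is more valuable than $g$ if, and only if,
\[
\alpha_1+\delta_2\big[\chi\,\alpha_2^k+(1-\chi)\min_j\alpha_2^j\big]\ge\beta_1+\delta_2\beta_2^k\qquad\text{for all }k.
\]
\end{corollary}

Proposition 1 of RV states this condition with $\chi=1$. That is correct when $\alpha_1\ge\beta_1$, but not in general, because early news also saves the cost of experimenting. Take $\delta=(1/2,1/2)$, fully revealing news about a binary state, and
\[
(\alpha_1,\alpha_2^0,\alpha_2^1)=(0,\tfrac12,1),\qquad(\beta_1,\beta_2^0,\beta_2^1)=(\tfrac14,0,\tfrac12).
\]
The condition with $\chi=1$ holds. Let a correct guess of the state pay 1 and a wrong one 0. Let each guess come either with control 0 for free, or with control 1 at a cost of $1/4$. Then $V_f=20/32$ and $V_g=21/32$.

\subsection{Discount Factors with Zero Weights}\label{sec:zero}

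RV allow some weights to vanish. For finite horizons, the question about deterministic kernels still has a complete answer. Call period $t$ \emph{active} if $|K_t|\ge2$ and some later period has positive weight.

\begin{proposition}\label{prop:zero}
Let $T$ be finite and $\delta$ any probability vector. Deterministic test kernels characterize the order for all pairs of experiments if, and only if, either no period is active, or exactly one is and it has two controls and zero weight.
\end{proposition}

\section{Related Literature and Discussion}\label{sec:lit}

The model, Theorem \ref{th:RV} and the questions studied here are due to RV, who build on \citet{Bl}. \citet{Green} compares uncontrolled experiments in general sequential problems. \citet{WW} do so in separable and discounted problems, and treat uncontrolled arrival times. \citet{LL} rank experiments for a decision-maker who samples until he chooses to stop, with large budgets or small costs. None of the last three papers varies a control map.\medskip

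Theorems \ref{th:main} and \ref{th:class} have a static analogue. Extremal convex functions of two or more variables are dense \citep{Jo,Br}, which obstructs simple families of tests for the Blackwell order with three or more states. With two states, problems with two actions suffice \citep{Bl}. Our results show that this simplicity disappears once a single binary control is present. Using splittings of beliefs to identify a static decision problem is close in spirit to \citet{Wh}. Theorem \ref{th:univ} is a universality statement in the tradition of \citet{Mn} and \citet{Sh}, whose hardness theorem we use. Repeated squaring and the replacement of equations by strict inequalities are standard there; see \citet{Ma}.\medskip

We do not characterize the weaker order defined by monotone control maps. When some weights vanish, we treat only deterministic kernels and finite horizons.

\appendix
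\section{Proofs}

\subsection{Tests and Problems}

The first lemma is the argument of RV, keeping track of the rules used.

\begin{lemma}\label{lem:tests}
(a) If $f$ fails $\xi$, then $g$ beats $f$ in a problem whose control map is the restriction of $\xi$ to a finite set.
(b) If $g$ beats $f$ in $(A,u,\kappa)$, then $f$ fails a test kernel with values in $\kappa(A)$.
For finite $T$, both statements also hold with zero weights.
\end{lemma}

\begin{proof}
(a) Suppose $g$ beats $f$ in no such problem. Let $A_n$ be the set of histories of $g$ up to period $n$. Under $g$, report the history up to period $n$, and then play a fixed element of $A_1$. Let $m^n=(m^n_\theta)_\theta$ be the resulting discounted distributions of actions. The plans with actions in $A_n$ form a compact convex set, on which the left side of \eqref{eq:match} is linear and continuous. If no plan produced $m^n$, a separating hyperplane would give payoffs on $A_n$ for which $g$ beats $f$. So some plan $r^n$ produces $m^n$. If $T$ is finite, take $n=T$.

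If $T=\infty$, let $r$ be a pointwise limit of a subsequence of $(r^n)$. For all $h$, $\theta$, $n$ and $N$,
\[
\delta_{t(h)}f(h|\theta)\sum_{a\notin A_N}r^n(h,a)\le\sum_{t>N}\delta_t.
\]
For each retained $h$, the measures $r^n(h,\cdot)$ are therefore tight, and $r$ satisfies \eqref{eq:plan}. The periods after $N$ contribute at most $\sum_{t>N}\delta_t$ to the left side of \eqref{eq:match}, and $m^n_\theta(a)$ converges to its right side. So $r$ satisfies \eqref{eq:match}, and $f$ passes $\xi$.

(b) Choose a pure strategy $\tau:H_g\to A$ with payoff above $V_f$, and let $\xi=\kappa\circ\tau$. Suppose $f$ passes $\xi$ with garbling $\gamma$. Drawing $a$ from $\gamma$ and playing $\tau(a)$ then reproduces, in each state, the discounted distribution of actions of $\tau$. This contradicts the choice of $\tau$.
\end{proof}

We also need continuity. Let payoffs lie in $[0,1]$, let $\bar K=\max_{t\le N}|K_t|$, and suppose $\|\kappa_a-\kappa'_a\|_N\le\varepsilon$ for all $a$. For any strategy, the two plays can be coupled so that the first $N$ controls agree with probability at least $1-N\bar K\varepsilon/2$. Hence, for every experiment $f$,
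\begin{equation}\label{eq:cont}
|V_f(u,\kappa)-V_f(u,\kappa')|\le N\bar K\varepsilon/2+\sum_{t>N+1}\delta_t.
\end{equation}

\subsection{Encoding Constraints in Experiments}

Let $\Theta=\{0,1\}$, and fix integers $m\ge1$ and $1\le N<T$. We describe the belief $p(x)=\frac12+\frac{x}{4(2m+1)}$ in state 1 by its \emph{position} $x$. In a given problem, let $u_a(x)$ be the expected one-period payoff of $a$, and let $v=\max_au_a$. For $-m\le j\le m$, choose an action $a_j$ that maximizes $u_a(2j)$, and put
\[
\pi_j=\kappa_{a_j},\qquad
s_j=\tfrac12\big[v(2j-1)-2v(2j+1)+v(2j+3)\big]\quad(j<m),\qquad S=\sum_js_j.
\]
By convexity, $s_j\ge0$. We call $(s,\pi)$ a \emph{profile} of the problem. Let $q(c)$ be the probability of $c$ when all controls are drawn according to $\pi_0$.

A \emph{constraint} at $c$, where $|c|<N$, is an inequality $\phi(s,\pi)\le0$ with $\phi$ of one of two types:
\begin{align}
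\phi&=S\,\pi_j(k|c),\tag{A}\\
\phi&=\sum_k\big[\pi_{j'}(k|c)-\pi_j(k|c)\big]L_k(s)+\tau\,s_{\min(j,j')},\qquad|j'-j|=1.\tag{B}
\end{align}
Here $\tau$ is a real number and the $L_k$ are linear forms. We write $\|L\|$ for the sum of the absolute coefficients of a linear form $L$.

\begin{lemma}\label{lem:encode}
There is an uncontrolled experiment $g$, depending only on $m$ and $N$, with the following property. Take a list of $R-1$ constraints, a linear form $\ell$, and $\eta\in(0,1]$. Let $M\ge2m$ bound $\|\ell\|$ and all the $\|L_k\|$ and $|\tau|$. Then there is an experiment $f$ such that:
\begin{enumerate}[label=(\alph*)]
\item If $g$ beats $f$ in a problem, then each of its profiles satisfies $\ell(s)>0$, and $q(c)\phi(s,\pi)<\eta\ell(s)$ for every listed constraint $\phi$ at $c$.
\item Suppose $(s,\pi)$ satisfies the constraints, and $\sum_k|\pi_{j+1}(k|c)-\pi_j(k|c)|\le4s_j\le4$ for all $j$ and $c$. Then $(s,\pi)$ is a profile of a problem in which $V_g-V_f=\zeta\eta\ell(s)$. The payoffs of this problem are bounded in terms of $m$, and $\zeta>0$ depends only on $(\delta,m,N,M,R)$.
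\end{enumerate}
\end{lemma}

\begin{proof}
We specify experiments by their beliefs. Any finite lottery over posteriors whose mean is the current belief is induced by a signal. Indeed, if the belief is $p$ and an outcome has probability $w$ and posterior $p'$, send it with probability $wp'/p$ in state 1 and $w(1-p')/(1-p)$ in state 0.\medskip

\emph{Step 1: the experiment $g$.} For $|x|\le2m+1$, let $\mu_x$ put mass $1/(8m+8)$ on each of the $2m+2$ odd positions in $[-2m-1,2m+1]$, mass $p(x)-1/8$ on belief 1, and mass $7/8-p(x)$ on belief 0. Its mean position is $x$. Adding a function of the state to all payoffs changes neither $V_g-V_f$ nor the profiles. We may thus assume that $v$ vanishes at beliefs 0 and 1. Then $B=\int v\,d\mu_x$ does not depend on $x$.

Let $L=\sum_jl_js_j$ with $\|L\|\le1/(8m+8)$. For each $j$, add $l_j/2$, $-l_j$ and $l_j/2$ to the masses of $\mu_x$ at $2j-1$, $2j+1$ and $2j+3$. The result $\mu_{x,L}$ is a probability with mean position $x$, and in every problem
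\begin{equation}\label{eq:mu}
\int v\,d\mu_{x,L}=B+L(s).
\end{equation}

Under $g$, a date $t$, uniform on $\{1,\dots,N\}$ and independent of the state, is announced in period 1. The position is 0 before $t$. At $t$, it moves to $2j$, with $j$ uniform on $\{-m,\dots,m\}$. At $t+1$, it moves according to $\mu_{2j}$. At $t+2$, if that period exists, the state is revealed.\medskip

\emph{Step 2: the experiment $f$.} Put
\[
\lambda=\frac{\min_{t\le N+1}\delta_t}{16(m+1)M},\qquad
\omega=\frac1{N(2m+1)R},\qquad \zeta=\frac{\omega\lambda\delta_1}{3}.
\]
Let $t=|c|+1\le N$. A \emph{node} is a pair $(x,Z)$, where $x$ is a position and $Z=(Z_k)_{k\in K_t}$ is a family of linear forms. A \emph{probe} at $(c,j)$ is a lottery over nodes with mean position $2j$. We use the following probes.
\begin{itemize}
\item At $(\emptyset,j)$, for each $j$: the \emph{flat probe}, which gives $(2j\pm1,0)$ with equal probabilities.
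\item At $(c,j)$, for each constraint (A): the single node $(2j,Z)$ with $Z_k=\lambda S$ and all other components zero.
\item At $(c,j)$, for each constraint (B): with $d=(j'-j)(1+\lambda\tau/\delta_t)$ and $L=(L_k)_k$, the node $(2j+d,\lambda L)$ with probability $1/3$, and the node $(2j-d/2,-\lambda L/2)$ with probability $2/3$.
\end{itemize}
Add copies of the trivial probe $(2j,0)$ until each $(c,j)$ has exactly $R$ probes.

Under $f$, the date $t$ is announced as under $g$, and the position is 0 before $t$. At $t$, after the controls $c$, draw $j$ uniformly, then a probe at $(c,j)$ uniformly, and then a node $(x,Z)$ from that probe. The signal announces these draws, and the position moves to $x$. If the next control is $k$, the position moves at $t+1$ according to $\mu_{x,L}$ with
\[
L=(Z_k-\zeta\eta\ell)/\delta_{t+1}.
\]
This is well defined, since $\|L\|\le2\lambda M/\delta_{t+1}\le1/(8m+8)$. The state is revealed at $t+2$, as under $g$.\medskip

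\emph{Step 3: values.} Define the \emph{score} of action $a$ at a node as
\[
\delta_tu_a(x)+\sum_k\kappa_a(k|c)Z_k(s).
\]
The \emph{gain} of a probe at $(c,j)$ is its expected maximal score minus $\delta_tv(2j)$. Playing $a_j$ at every node shows that all gains are nonnegative. Let $\Gamma$ be the sum, over all probes, of $q(c)$ times the gain.

Myopic play is optimal under $g$, and also under $f$ after period $t$. Under $f$, play $a_0$ before $t$ and maximize the score at $t$. By \eqref{eq:mu},
\begin{equation}\label{eq:gap}
V_f-V_g\ge\omega\Gamma-\zeta\eta\ell(s).
\end{equation}
If all gains vanish, the continuation value at $t$ does not depend on $c$. This strategy is then optimal, and \eqref{eq:gap} is an equality.\medskip

\emph{Step 4: proof of (a).} Let $E_j=v(2j-1)+v(2j+1)-2v(2j)$. The flat probe at $j$ has gain $\delta_1E_j/2$. Let $\tilde u_j$ be the affine function that agrees with $v$ at $2j\pm1$. At these two points, the values of $\tilde u_j-u_{a_j}$ are nonnegative and sum to $E_j$. Hence $|\tilde u_j-u_{a_j}|\le\frac32E_j$ on $[2j-2,2j+2]$.

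The probe of a constraint (A) has gain at least $\lambda\phi$. For a constraint (B), play $a_{j'}$ at the first node and $a_j$ at the second. The position $2j+d$ is within distance 2 of both $2j$ and $2j'$, and
\[
\delta_t(\tilde u_{j'}-\tilde u_j)(2j+d)=\lambda\tau s_{\min(j,j')}.
\]
So three times the gain is at least $\lambda\phi-\frac32(E_j+E_{j'})$. Since $q(c)\le q(\emptyset)=1$, both types of constraint satisfy
\[
\lambda q(c)\phi\le3\Gamma/\delta_1.
\]
If $g$ beats $f$, then \eqref{eq:gap} gives $0\le\Gamma<\lambda\delta_1\eta\ell(s)/3$, and (a) follows.\medskip

\emph{Step 5: proof of (b).} Take the actions $-m,\dots,m$, with
\[
\kappa_j=\pi_j,\qquad u_0=0,\qquad u_{j+1}(x)-u_j(x)=s_j(x-2j-1).
\]
Then $v=u_j$ on $[2j-1,2j+1]$, so $(s,\pi)$ is a profile. The payoffs are bounded in terms of $m$.

At each node, $|Z_k(s)|\le\lambda M\le\delta_t/32$. The score of $i+1$ minus that of $i$ thus differs from $\delta_ts_i(x-2i-1)$ by at most $\delta_ts_i/8$. It is nonnegative if $x\ge2i+1+\frac18$, and nonpositive if $x\le2i+1-\frac18$. Also $|\lambda\tau/\delta_t|\le1/32$. It follows that $j$ maximizes the score at the node of a constraint (A), and at the second node of a constraint (B). At the first node of a constraint (B), either $j$ or $j'$ maximizes it, and the score of $j'$ minus that of $j$ is $\lambda\phi\le0$. Action $j$ is also optimal at the nodes of the flat and trivial probes.

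So $j$ is optimal at every node of every probe at $(c,j)$. The gain is therefore $\lambda\phi=0$ for a constraint (A). It is zero for the other probes too, since their mean node is $(2j,0)$. The equality case of \eqref{eq:gap} concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Let $t_0$ be the first period with at least two controls, and $c_0$ the only control history of length $t_0-1$. We may increase $N$ so that $N\ge t_0$. Put
\[
m=\max(n,2),\qquad\bar K=\max_{t\le N}|K_t|,\qquad
\ell=\frac S{2m},\qquad\eta=\frac{\varepsilon}{(\bar K+4m)(2\bar K)^N}.
\]
Let $\pi^*_j=\pi^j$ for $1\le j\le n$. Let $\pi^*_{-1}$ and $\pi^*_{-2}$ be deterministic rules that differ at $c_0$, and let $k^*$ be the control that $\pi^*_{-1}$ selects there. Let every other $\pi^*_j$, in particular $\pi^*_0$, be uniform after every history. Apply Lemma \ref{lem:encode} to the following constraints, for all $k$ and $|c|<N$:
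\begin{align}
S\,\pi_j(k|c)&\le0&&\text{if }j\in\{-1,-2\},\ \pi^*_j(k|c)=0,\label{c1}\\
(\pi_{-1}-\pi_{-2})(k^*|c_0)\,\big(\ell(s)-s_j\big)&\le0&&\text{for }-m\le j<m,\label{c2}\\
\pm s_j\big[(\pi_{j+1}-\pi_j)(k|c)-(\pi^*_{j+1}-\pi^*_j)(k|c)\big]&\le0&&\text{for }-m\le j<m.\label{c3}
\end{align}
The first family has type (A) and the others have type (B). We can take $M=2m$, and $R$ does not depend on $\pi^1,\dots,\pi^n$ or $\varepsilon$. Part (b) applies to $s=(1,\dots,1)$ and $\pi=\pi^*$. After rescaling payoffs, it gives (i).\medskip

Suppose now that $g$ beats $f$ in some problem. By part (a), we can scale payoffs so that $\ell(s)=1$, and then $q(c)\phi<\eta$ for every constraint. From \eqref{c1},
\[
q(c)\,|\pi_j(k|c)-\pi^*_j(k|c)|\le\bar K\eta\qquad\text{for }j\in\{-1,-2\}.
\]
Since $q(c_0)=1$ and $\bar K\eta\le1/4$, the first factor in \eqref{c2} is at least $1/2$. Therefore $s_j\ge1-2\eta\ge1/2$ for all $j$. By \eqref{c3}, $q(c)$ times the absolute value of the bracket there is at most $2\eta$. Adding up at most $2m$ increments, starting from the index $-1$, we get
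\[
q(c)\,|\pi_j(k|c)-\pi^*_j(k|c)|\le(\bar K+4m)\eta=\varepsilon(2\bar K)^{-N}\qquad\text{for all }j,\ k,\ |c|<N.
\]
Suppose $|c|<N$ and $q(c)\ge(2\bar K)^{-|c|}$, as is true for $c=\emptyset$. Then $|\pi_j(k|c)-\pi_j^*(k|c)|\le\varepsilon/(2\bar K)$ for all $j$ and $k$. In particular $\pi_0(k|c)\ge1/(2\bar K)$, so $q(ck)\ge(2\bar K)^{-|c|-1}$. By induction, $\|\pi_j-\pi_j^*\|_N<\varepsilon$ for all $j$. This proves (ii).\qed

\subsection{Proofs of Theorems \ref{th:main} and \ref{th:class}}

In both theorems, (1) trivially implies (2).

\begin{proof}[Proof of Theorem \ref{th:main}]
$(3)\Rightarrow(1)$. A more valuable experiment passes all tests, by Lemma \ref{lem:tests}(a). If $g$ beats $f$ in some problem, then by \eqref{eq:cont} it does so in a problem with rules in $D$. By Lemma \ref{lem:tests}(b), $f$ fails a $D$-test.

$(2)\Rightarrow(3)$. If $D$ is not dense, there are $\pi$, $N$ and $\varepsilon\in(0,1]$ with $\|\pi-\pi'\|_N\ge\varepsilon$ for all $\pi'\in D$. Apply Proposition \ref{prop:key} with $n=1$ and $\pi^1=\pi$. By (ii) and Lemma \ref{lem:tests}(a), $f$ passes every $D$-test. By (i), it is not more valuable than $g$.

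For finite $T$ and $\rho(D)>0$, the same argument with $N=T-1$ and $\varepsilon=\rho(D)$ gives the lower bound. If $\rho(D)=0$, take $f=g$. For the upper bound, replace each rule of a problem by an almost closest rule in $D$. In the new problem, $V_f\ge V_g$ by Lemma \ref{lem:tests}(b). Now apply \eqref{eq:cont} to $f$ and to $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}]
$(2)\Rightarrow(3)$. Given nonempty open sets $O_1,\dots,O_n$, choose $\pi^1,\dots,\pi^n$, $N$ and $\varepsilon$ such that $O_i$ contains every $\pi$ with $\|\pi-\pi^i\|_N<\varepsilon$. Take $f$ and $g$ from Proposition \ref{prop:key}. By (i) and completeness, $g$ beats $f$ with some $\kappa\in\mathcal C$. By (ii), the range of $\kappa$ meets every $O_i$.

$(3)\Rightarrow(1)$. Let $g$ beat $f$ in $(A,u,\kappa)$, with payoffs in $[0,1]$. The metrizable space $\Pi$ has no isolated point. By \eqref{eq:cont}, there are thus pairwise disjoint nonempty open sets $(O_a)_{a\in A}$ such that $g$ still beats $f$ whenever each $\kappa_a$ is replaced by a rule in $O_a$. Choose $\kappa'\in\mathcal C$ whose range meets all these sets. Identify $A$ with a subset of its actions so that $\kappa'_a\in O_a$, and give the remaining actions the payoff $-\Lambda<0$.

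The extra actions do not lower $V_g$. Under $f$, an optimal strategy has a nonnegative payoff, so it uses an extra action at period $t$ with probability at most $1/(\Lambda\delta_t)$. Follow this strategy until it first calls for an extra action, and play a fixed action of $A$ from then on. For every finite $N\le T$, this loses at most $\sum_{t\le N}1/(\Lambda\delta_t)+\sum_{t>N}\delta_t$. So the increase in $V_f$ due to the extra actions vanishes as $\Lambda\to\infty$, and $g$ beats $f$ for large $\Lambda$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:univ} and \ref{th:complex}}

\begin{lemma}\label{lem:quad}
Let $\mathcal Q$ be a finite nonempty set of polynomials of degree at most two. Then
\[
\{y\in[0,1]^n:Q(y)>0\text{ for all }Q\in\mathcal Q\}
\]
is a failure set, with $g$ uncontrolled. If $\delta$ and the coefficients are rational, $f$ and $g$ can be computed in polynomial time.
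\end{lemma}

\begin{proof}
We use Lemma \ref{lem:encode} with $N=1$ and $m=2n^2+2$, and write $\pi_j$ for the probability of control 1. Label the odd indices $j=3,5,\dots,2n^2+1$ by the pairs $(i,k)\in\{1,\dots,n\}^2$. If $j$ has label $(i,k)$, write $y_{ik}=\pi_j$, $b_{ik}=s_{j-1}$ and $d_{ik}=s_j$. Let $p_i=p(2j)$ for the index $j$ labelled $(i,1)$, and write $y_i=y_{i1}$.

Put $\ell=s_0-s_1$. Let $\widehat Q$ be the linear form obtained from $Q$ by replacing the monomials $1$, $y_i$ and $y_iy_k$ ($i\le k$) by $s_0$, $b_{i1}$ and $2d_{ik}-b_{i1}$. Impose the constraints of type (A)
\begin{equation}\label{eq:anchor}
S\pi_j\le0\ \text{ for even }j,\qquad S(1-\pi_1)\le0.
\end{equation}
We also want the relations
\begin{gather}
b_{ik}=y_{ik}s_0,\qquad 2d_{ik}=y_{ik}(s_0+b_{k1}),\label{eq:mult}\\
b_{ik}=b_{i1},\qquad\ell(s)\le\widehat Q(s)\quad(Q\in\mathcal Q).\label{eq:lin}
\end{gather}
To express them, replace $y_{ik}$ by $\pi_j-\pi_{j-1}$ in the first equation of \eqref{eq:mult}, and by $\pi_j-\pi_{j+1}$ in the second. Multiply the relations \eqref{eq:lin} by $\pi_1-\pi_0$. After splitting each equation into two inequalities, we have constraints of type (B), which we add to the list. Let $C$ bound the sum of the absolute coefficients of each $Q$, and take $\eta=1/[2(1+2M)(1+7C)]$.\medskip

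Suppose $g$ beats $f$. By Lemma \ref{lem:encode}(a), $\ell(s)>0$ and every constraint holds up to $\eta\ell(s)$. Each linear form $L$ in the list satisfies $|L(s)|\le MS$. Using the constraints \eqref{eq:anchor} to undo the substitutions, we find that \eqref{eq:mult} and \eqref{eq:lin} hold up to the error $e=(1+2M)\eta\ell(s)$. Therefore
\[
|b_{i1}-y_is_0|\le e,\qquad|y_{ik}s_0-b_{i1}|\le2e,\qquad|y_{ik}s_0-y_is_0|\le3e.
\]
Moreover,
\begin{align*}
2d_{ik}-b_{i1}-y_iy_ks_0={}&[2d_{ik}-y_{ik}(s_0+b_{k1})]+[y_{ik}s_0-b_{i1}]\\
&+y_{ik}[b_{k1}-y_ks_0]+y_k[y_{ik}s_0-y_is_0]
\end{align*}
has absolute value at most $7e$. Hence $s_0Q(y)\ge\ell(s)-(1+7C)e=\ell(s)/2>0$. As $s_0\ge0$, we get $Q(y)>0$ for all $Q\in\mathcal Q$.\medskip

Conversely, let $y\in[0,1]^n$ satisfy all the inequalities. Set $\pi_1=1$ and $y_{ik}=y_i$, and set all other $\pi_j$ to 0. Set
\[
b_{ik}=y_i,\qquad d_{ik}=y_i(1+y_k)/2,\qquad s_1=1-\min\big\{\tfrac12,\min_QQ(y)\big\},
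\]
and set all other $s_j$ to 1. All constraints hold, $|\pi_{j+1}-\pi_j|\le2s_j\le2$, and $\ell(s)>0$. By Lemma \ref{lem:encode}(b), $y$ belongs to the failure set.

Finally, $m$ and $R$ are polynomial in the input size, and Lemma \ref{lem:encode} gives all probabilities by explicit rational formulas of polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:univ}]
A failure set is relatively open: duplicate actions to make the $a_i$ distinct, and apply \eqref{eq:cont}. Next, $g$ still beats $f$ if we keep only $a_1,\dots,a_n$ and the actions used by a pure optimal strategy under $g$. So $n+|H_g|$ actions suffice, and the set is semialgebraic by the Tarski--Seidenberg theorem.

Conversely, let $U\subseteq[0,1]^n$ be semialgebraic and relatively open. Projections of failure sets onto some of their coordinates are failure sets. By Lemma \ref{lem:quad}, it is enough to describe $U$ by strict inequalities of degree at most two, with auxiliary variables in $[0,1]$.

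Every open semialgebraic subset of $\mathbb R^n$ is a finite union of sets defined by finitely many strict polynomial inequalities \citep[Theorem 2.7.2]{BCR}. Apply this to the complement in $\mathbb R^n$ of $[0,1]^n\setminus U$. By distributivity, $U$ is defined in the cube by a conjunction of clauses of the form ``$Q_1>0$ or \dots\ or $Q_r>0$.'' Such a clause holds exactly when $\sum_iw_iQ_i>0$ for some $w\in[0,1]^r$. So $U$ is the projection of a subset of a cube given by finitely many inequalities $Q(y)>0$.

Let $d\ge1$ bound their degrees, and let $C$ bound their sums of absolute coefficients. Introduce $e\in[0,1]$, and a variable $z_\mu\in[0,1]$ for each nonconstant monomial $\mu$ of degree at most $d$. Put $z_1=1$. Require $|z_{\mu y_i}-z_\mu y_i|<e$ whenever $\deg\mu<d$, and replace $Q(y)=\sum_\mu Q_\mu\mu(y)>0$ by $\sum_\mu Q_\mu z_\mu>dCe$. The new system forces $|z_\mu-\mu(y)|\le de$, and hence $Q(y)>0$. Any solution of the old system extends to the new one, with $z_\mu=\mu(y)$ and $e>0$ small.
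\end{proof}

\begin{proof}[Proof of Theorem \ref{th:complex}]
By Lemma \ref{lem:tests}, $f$ is not more valuable than $g$ exactly when $g$ beats $f$ in a problem with at most $|H_g|$ actions. Take as real variables the payoffs, the control map, and one continuation value for each history of $f$ and of $g$. The Bellman equations and the inequality $V_g>V_f$ form an existential sentence of polynomial length. So the comparison is in $\forall\mathbb R$.

For hardness, we use the following theorem of \citet{Mn} and \citet{Sh}; see \citet[Section 4]{Ma}. Given a sign in $\{+,-\}$ for each triple of indices, it is $\exists\mathbb R$-complete to decide whether there are points in the plane whose triples have these orientations. Each orientation is a strict quadratic inequality in the coordinates. By translation and scaling, the points may be confined to the unit square. Lemma \ref{lem:quad} thus gives, in polynomial time, experiments such that $f$ is more valuable than $g$ exactly when no such points exist.
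\end{proof}

\subsection{Proof of Theorem \ref{th:arrival}}

Fix a problem. Let $\bar v$ be the expected optimal one-period payoff given the news, and let $e_a$ be $\bar v$ minus the payoff of $a$ at the prior. If $\min_ae_a=0$, both values equal $\bar v$. Otherwise, scale payoffs so that $\min_ae_a=e_{a_0}=1$, and call the problem \emph{normalized}. Such problems exist because the news is informative. Myopic play is optimal once the news has arrived, so $V_f=\bar v-C_F(\emptyset)$, where
\[
C_F(c)=\min_a\Big[\delta_tF(c)e_a+\sum_k\kappa_a(k|c)C_F(ck)\Big],
\]
and $C_F(c)=\delta_TF(c)$ in the last period. Define $C_G$ likewise. Always playing $a_0$ shows that $C_F\le W$.

We claim that $\Psi_c(\lambda)$ is the maximum of $\lambda C_F(c)-C_G(c)$ over normalized problems, and that a deterministic control map attains it. With Lemma \ref{lem:tests}, the case $c=\emptyset$, $\lambda=1$ gives the theorem. The claim is clear in the last period, and we proceed by backward induction.\medskip

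\emph{Upper bound.} Let $a$ attain $C_G(c)$. Bound $\lambda'C_F(c)$ using $a$, and $(\lambda-\lambda')C_F(c)$ using $a_0$. Since $\lambda'F(c)\le G(c)$ and $e_a\ge1$,
\[
\lambda C_F(c)-C_G(c)\le\delta_t(\lambda F(c)-G(c))+\max_{k,j}\big[\lambda'C_F(ck)-C_G(ck)+(\lambda-\lambda')C_F(cj)\big].
\]
The bracket is at most $\Psi_{ck}(\lambda)$ if $j=k$, and at most $\Psi_{ck}(\lambda')+(\lambda-\lambda')W(cj)$ otherwise.\medskip

\emph{Attainment.} Suppose the maximum in the definition of $\Psi_c(\lambda)$ equals some $\Psi_{ck}(\lambda)$. Take a deterministic problem that attains $\Psi_{ck}(\lambda)$, and let all actions select $k$ at $c$. This problem attains $\Psi_c(\lambda)$.

Otherwise the maximum comes only from some pair $k\ne j$, and then $\lambda'=G(c)/F(c)<\lambda$. Take a deterministic problem that attains $\Psi_{ck}(\lambda')$. Let all actions select $j$ at $c$, and from $cj$ on follow a path that attains $W(cj)$. Then $C_F(cj)=W(cj)$, while $C_F(ck)$ and $C_G(ck)$ are unchanged. We have $W(cj)>C_F(ck)$, since otherwise
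\[
\Psi_{ck}(\lambda')+(\lambda-\lambda')W(cj)\le\lambda C_F(ck)-C_G(ck)\le\Psi_{ck}(\lambda).
\]
Add a copy of $a_0$ that selects $k$ at $c$ and whose payoffs are lower by $[W(cj)-C_F(ck)]/(\delta_tF(c))$. This changes no continuation value after $c$, and
\begin{align*}
C_F(c)&=\delta_tF(c)+W(cj),\\
C_G(c)&\le\delta_tG(c)+\lambda'[W(cj)-C_F(ck)]+C_G(ck).
\end{align*}
Hence $\lambda C_F(c)-C_G(c)\ge\Psi_c(\lambda)$.\qed

\subsection{Proof of Proposition \ref{prop:zero}}

By Lemma \ref{lem:tests}, we may work with deterministic control maps instead of kernels. If no period is active, values do not depend on the control map.

Suppose $t$ is the only active period, with controls $\{0,1\}$ and $\delta_t=0$. Let $\underline\kappa$ and $\overline\kappa$ be the lowest and highest available probabilities of control 1 at $t$. At a history whose two continuation values are $z_0$ and $z_1$, the decision-maker obtains
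\[
\underline\kappa z_1+(1-\overline\kappa)z_0+(\overline\kappa-\underline\kappa)\max(z_0,z_1).
\]
So the value of every experiment is the same convex combination of its values in three deterministic problems. In these, the control is always 1, always 0, or freely chosen (with action set $A\times\{0,1\}$). Deterministic maps therefore suffice.

Suppose $t$ is the only active period, with two controls and $\delta_t>0$. Theorem \ref{th:main} gives a two-period counterexample for weights proportional to $(\delta_t,\sum_{t'>t}\delta_{t'})$. Deliver its signals at $t$ and $t+1$, and none at other periods. The difference $V_g-V_f$ is a positive multiple of the two-period difference, so this is again a counterexample.

In the remaining cases we use the example of Section \ref{sec:ex}. If an active period has at least three controls, split them into three nonempty groups, one for each channel. Otherwise there are two active periods $t<t'$ with two controls each. Let one control at $t$ select the safe channel, and after the other let the control at $t'$ select one of the risky channels. Show the coin in period 1, and the output of the channel in the last period with positive weight.

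Under a deterministic control map, each sequence of earlier actions selects a channel and yields an expected payoff that does not depend on the coin. The first computation of Section \ref{sec:ex} thus gives $V_f\ge V_g$. On the other hand, some control map offers the choice between the safe channel and a fair lottery over the risky ones. With that map, $g$ beats $f$ in the problem of guessing the state.\qed

\end{document}
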